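\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage,titlesec}
\titlelabel{\thetitle.\quad}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{3pt}{}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\bE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qco}{\mathfrak{Qco}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Ideals closed under direct limits are covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every ideal closed under direct limits in an accessible additive category with direct limits is covering. This applies to the phantom ideal $\Phi(\F)$ of any additive subfunctor $\F\subseteq\Ext$ closed under direct limits. If $\F$ is an exact substructure, the covers are special exactly when there are enough phantom morphisms. For general subfunctors we show that this fails, together with the ideal version of Salce's Lemma, and we determine what remains of that lemma without projective morphisms. As an application, the stalkwise phantom ideal of a quasi-compact and quasi-separated scheme is special covering if and only if the scheme is semi-separated.
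\end{abstract}

\section{Introduction}

Ideal approximation theory replaces the classes of objects of relative homological algebra by ideals of morphisms. Its basic examples are the ideals $\Phi(\F)$ of phantom morphisms attached to additive subfunctors $\F$ of $\Ext$. By \cite[Theorem 17]{FGHT}, in an exact category with enough injective objects and enough projective morphisms, the special precovering ideals are the ideals $\Phi(\F)$ for which $\F$ has enough injective morphisms.

Categories of sheaves often lack projective morphisms. For this reason Estrada, Guil Asensio and Odaba\c{s}{\i} \cite[3.15 and 3.19]{EGO} considered an exact substructure $\E'$, closed under direct limits, of a locally presentable exact category. They proved that $\Phi(\E')$ is covering, and that it is special covering if there are enough $\E'$-injectives and enough $\E'$-phantom morphisms. The first result of Section 3 shows that, of these assumptions, the existence of covers needs only accessibility and direct limits.

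\medskip\noindent
{\bf Theorem \ref{cover} -- Corollary \ref{phcover}.} Let $\A$ be an accessible additive category with direct limits. Every ideal of $\A$ closed under direct limits is covering. In particular, for any exact structure on $\A$ and any additive subfunctor $\F\subseteq\Ext$ closed under direct limits, $\Phi(\F)$ is covering.

\medskip
Earlier covering theorems for subcategories \cite{EB,Ro,Kr,CPT} and for ideals of modules \cite{EGOz} assume more than closure under direct limits, for example closure under pure quotients or a smallness condition. We reduce the problem to the Flat Cover Theorem in a functor category. This reduction does not use cokernels, so it applies also to categories such as that of flat modules. Direct limits cannot be replaced by coproducts and $\aleph_1$-directed colimits (Example \ref{aleph}). The same method yields injective objects.

\medskip\noindent
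{\bf Theorems \ref{inj} and \ref{special}.} Let $\A$ be as above, and let $\E'$ be an exact substructure closed under direct limits. Then every object has an $\E'$-injective envelope, and $\Phi(\E')$ is special covering if and only if there are enough $\E'$-phantom morphisms.

\medskip
Enough injectives were obtained by Positselski \cite[Theorem 5.3]{Po} for finitely accessible $\A$; see Kelly \cite{Ke} for results of this kind in locally presentable categories.

It remains to ask whether \cite[Theorem 17]{FGHT} itself holds without projective morphisms, once the necessary condition of enough phantom morphisms is imposed. We show that the precovers always exist, but need not be special.

\medskip\noindent
{\bf Theorem \ref{salce}.} Let $\A$ be as above, with an exact structure closed under direct limits. An ideal $\I$ equals $\Phi(\F)$ for an additive subfunctor $\F$ with enough injective morphisms if and only if $\I$ is precovering and $\I={}^\perp(\I^\perp)$.

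\medskip\noindent
{\bf Theorem \ref{counter}.} In the category of abelian $p$-groups there is an additive subfunctor $\F$, closed under direct limits and with enough injective morphisms, such that every object has a surjective $\Phi(\F)$-cover, but $\Phi(\F)$ is not special precovering.

\medskip
Section 4 concerns the stalkwise pure exact structure $\E_{st}$ on quasi-coherent sheaves. We prove the converse of the last assertion of \cite[4.11]{EGO}. This also strengthens the theorem of Sl\'avik and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS} that a flat generator forces semi-separatedness.

\medskip\noindent
{\bf Corollary \ref{schemes}.} For a quasi-compact and quasi-separated scheme $X$, the ideal $\Phi(\E_{st})$ of $\Qco(X)$ is special covering if and only if $X$ is semi-separated.

\section{Preliminaries}

We fix the terminology and state the results that we use.

\subsection{Exact categories.}\label{exact}
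Let $(\A,\E)$ be an exact category. For a short exact sequence $\bE$, we write $\bE f$ for its pullback along $f$ and $g\bE$ for its pushout along $g$. Thus $\bE f=0$ if and only if $f$ factors through the admissible epic of $\bE$, and dually. We need the following facts \cite[Propositions 7.6, 2.12 and 3.1]{Bu}.
\begin{itemize}
\item[a)] Suppose that idempotents split in $\A$. If $gf$ is an admissible epic, so is $g$. If $gf$ is an admissible monic, so is $f$.
\item[b)] If $B'$ is the pushout of an admissible monic $N\to E$ and a morphism $N\to B$, then $B\oplus E\to B'$ is an admissible epic.
\item[c)] A morphism $\bE\to\bE'$ with outer components $a$ and $c$ gives $a\bE=\bE'c$.
\end{itemize}

\subsection{Ideals and approximations.}
Let $\I$ be an ideal of $\A$. An \emph{$\I$-precover} of $X$ is a morphism $\varphi\colon B\to X$ in $\I$ through which all morphisms of $\I$ with codomain $X$ factor. It is a \emph{cover} if $\varphi b=\varphi$ implies that $b$ is invertible.

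We denote by $\I^\perp$ the ideal of all $g$ with $\Ext(i,g)=0$ for every $i\in\I$, and define ${}^\perp\I$ dually. A precover is \emph{special} if it is the admissible epic of a sequence $g\bE$ with $g\in\I^\perp$. Special preenvelopes are defined dually.

We say that $\I$ is \emph{closed under direct limits} if a morphism $\varinjlim A_i\to X$ lies in $\I$ whenever all its restrictions $A_i\to X$ do. This is implied by closure under direct limits in the morphism category $\Mor(\A)$.

\subsection{Subfunctors and phantom morphisms.}\label{sub}
An \emph{additive subfunctor} $\F\subseteq\Ext$ is a subclass of $\E$ that contains the split sequences and is closed under isomorphisms, finite direct sums, pullbacks and pushouts. It is an \emph{exact substructure} if it is itself an exact structure. It is \emph{closed under direct limits} if the termwise direct limit of every directed system in $\F$ belongs to $\F$.

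A morphism $f\colon A\to X$ is \emph{$\F$-phantom} if $\bE f\in\F$ for every $\bE\in\E$ ending with $X$. These morphisms form an ideal $\Phi(\F)$. There are \emph{enough $\F$-phantom morphisms} if every object is the codomain of an $\F$-phantom admissible epic of $\E$. This is necessary for $\Phi(\F)$ to be special precovering.

A morphism $g\colon K\to L$ is \emph{$\F$-injective} if $g\bE=0$ for every $\bE\in\F$ beginning with $K$. We say that $\F$ has \emph{enough injective morphisms} if every $K$ begins a sequence in $\F$ whose admissible monic $e_K$ is $\F$-injective. In that case, for $\bE\in\E$ beginning with $K$,
\begin{equation}\label{test}
\bE\in\F\iff e_K\bE=0 .
\end{equation}
Indeed, if $e_K\bE=0$, then $\bE$ is a pullback of the sequence of $e_K$ by \ref{exact}c). Hence $\Phi(\F)$ is the left orthogonal of the class of all $e_K$, and so $\Phi(\F)={}^\perp(\Phi(\F)^\perp)$.

\subsection{Accessible categories.}
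A category is \emph{$\lambda$-accessible} if it has $\lambda$-directed colimits and a set of $\lambda$-presentable objects of which every object is a $\lambda$-directed colimit. An accessible category is $\lambda$-accessible for arbitrarily large regular $\lambda$. Each of its objects is presentable, and for each $\lambda$ its $\lambda$-presentable objects form a set up to isomorphism \cite[Chapter 2]{AR}. Locally presentable categories, and in particular Grothendieck categories, are accessible.

An additive category with direct limits has coproducts, and its idempotents split.

\subsection{Flat covers.}\label{flat}
Let $\C$ be a small additive category. An additive functor $\C^{op}\to\mathrm{Ab}$ is \emph{flat} if it is a direct limit of representable functors; retracts of flat functors are flat. Every additive functor $M$ has a \emph{flat cover}. This is a morphism $\pi\colon F\to M$ with $F$ flat, such that all morphisms from flat functors to $M$ factor through $\pi$, and such that $\pi t=\pi$ implies that $t$ is invertible. See \cite{BBE} for rings and \cite{CPT} for this generality.

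\section{Covers by ideals and by relative phantom morphisms}

Let $H\colon\B^{op}\to\mathrm{Ab}$ be an additive functor. An \emph{element} of $H$ is a pair $(B,h)$ with $h\in H(B)$. A morphism $(B,h)\to(B',h')$ is a morphism $b\colon B\to B'$ with $H(b)(h')=h$. All existence results of this section rest on the next statement.

\subsection{Proposition.}\label{key}
Let $\B$ be an additive category with direct limits, and suppose that $H$ sends direct limits to inverse limits. Let $\C$ be a small full additive subcategory of $\lambda$-presentable objects. Assume that every element of $H$ has a morphism to an element $(B',h')$ in which $B'$ is a $\lambda$-directed colimit of objects of $\C$. Then $H$ has an element which receives a morphism from every element and all of whose endomorphisms are invertible.

\begin{proof}
Put $yB=\Hom(-,B)|_\C$ and $M=H|_\C$. Each $h\in H(B)$ induces $\hat h\colon yB\to M$. Call $B$ \emph{good} if it is a retract of a $\lambda$-directed colimit of objects of $\C$. For good $B$ the functor $yB$ is flat, and the maps
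\begin{equation}\label{yoneda}
\Hom(B,B')\to\Hom(yB,yB'),\qquad H(B)\to\Hom(yB,M)
\end{equation}
are bijective for every $B'\in\B$. For a $\lambda$-directed colimit $B=\varinjlim C_i$, this follows from $yB=\varinjlim yC_i$ and the Yoneda Lemma, and the three properties pass to retracts.

Let $\pi\colon F\to M$ be a flat cover. Write $F=\varinjlim yC_j$ for a directed system in $\C$, and form $B=\varinjlim C_j$ in $\B$. Then $\pi$ is an element of $\varprojlim H(C_j)=H(B)$, say $h$, and the canonical map $\sigma\colon F\to yB$ satisfies $\hat h\sigma=\pi$. By the assumption, we may replace $(B,h)$ by an element with $B$ good and still have a map $\sigma$ with $\hat h\sigma=\pi$.

Now $yB$ is flat, so $\hat h=\pi\tau$ for some $\tau\colon yB\to F$. Then $\pi\tau\sigma=\pi$, so $\tau\sigma$ is invertible and $F$ is a retract of $yB$. By \eqref{yoneda}, the corresponding idempotent comes from an idempotent of $B$, which splits. Therefore $F\cong yB_0$ with $B_0$ good, and $\pi=\hat h_0$ for some $h_0\in H(B_0)$.

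If $B'$ is good and $h'\in H(B')$, then $\hat h'$ factors through $\pi$, and \eqref{yoneda} gives a morphism $(B',h')\to(B_0,h_0)$. Every element maps to such a $(B',h')$. Finally, an endomorphism $b$ of $(B_0,h_0)$ satisfies $\pi\circ yb=\pi$. So $yb$ is invertible, and by \eqref{yoneda} so is $b$.
\end{proof}

For the rest of the section, $\A$ is an accessible additive category with direct limits. For $\B=\A$, the assumption on $\C$ in Proposition \ref{key} holds with $\C$ a skeleton of the $\lambda$-presentable objects, for suitable $\lambda$.

\subsection{Theorem.}\label{cover}
Every ideal $\I$ of $\A$ closed under direct limits is covering.

\begin{proof}
For $X\in\A$, the functor $\I(-,X)$ sends direct limits to inverse limits. The element provided by Proposition \ref{key} is an $\I$-cover of $X$.
\end{proof}

We now fix an arbitrary exact structure $\E$ on $\A$.

\subsection{Corollary.}\label{phcover}
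If an additive subfunctor $\F$ is closed under direct limits, then $\Phi(\F)$ is covering.

\begin{proof}
Let $f\colon\varinjlim A_i\to X$ have $\F$-phantom restrictions $f_i$, and let $\bE\in\Ext(X,K)$. The pullbacks $\bE f_i$ form a directed system in $\F$. Its direct limit lies in $\F$ and maps to $\bE$ with outer components $1_K$ and $f$. By \ref{exact}c) it is $\bE f$. So $f\in\Phi(\F)$, and Theorem \ref{cover} applies.
\end{proof}

\subsection{Theorem.}\label{inj}
Let $\F$ be an additive subfunctor closed under direct limits. Every object $K$ begins a sequence in $\F$ whose admissible monic $e\colon K\to E$ is $\F$-injective, and such that $te=e$ implies that $t$ is invertible. If $\F$ is an exact substructure, then $E$ is an $\F$-injective object, so $e$ is an $\F$-injective envelope.

\begin{proof}
Choose $\lambda$ so that $\A$ is $\lambda$-accessible and $K$ is $\lambda$-presentable. Let $\B\subseteq\Mor(\A)$ be the full subcategory of admissible monics of sequences in $\F$. It is additive and closed under direct limits. Let $\C$ be a skeleton of the members of $\B$ with $\lambda$-presentable domain and codomain; these are $\lambda$-presentable in $\B$. Define $H(m\colon L\to Y)=\Hom(L,K)$. This functor sends direct limits to inverse limits.

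An element $(m,v)$ maps to $(m',1_K)$, where $m'\colon K\to Y'$ is the pushout of $m$ along $v$. Write $Y'$ as a $\lambda$-directed colimit of $\lambda$-presentable objects $Y_i$. Then $m'$ factors through some $Y_{i_0}$, and so it is the colimit of the induced morphisms $m_i\colon K\to Y_i$, $i\geq i_0$. By \ref{exact}a), each $m_i$ is an admissible monic of $\E$. By \ref{exact}c), its sequence is a pullback of that of $m'$. So $m_i$ lies in $\C$ up to isomorphism.

Let $(e\colon K_0\to E,\,u)$ be the element given by Proposition \ref{key}. It maps to an element $(m',1_K)$ by a morphism with first component $u$. That element maps back by a morphism with first component $s$, say. Then $us=1_K$. Also $su$ is invertible, being a component of an endomorphism. So $u$ is invertible, and we may take $K_0=K$ and $u=1_K$. The two properties in Proposition \ref{key} now show that $e$ factors through every member of $\B$ with domain $K$, and that $te=e$ forces $t$ to be invertible.

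Suppose that $\F$ is an exact substructure, and let $n\colon E\to Z$ belong to $\B$. Then $ne\in\B$, so $e=tne$ for some $t$. Thus $tn$ is invertible and $n$ splits.
\end{proof}

We need two lemmas. The first is extracted from the proof of \cite[3.15]{EGO}. The second is a version of \cite[Proposition 5.3]{St}; compare \cite[Proposition 5.2]{Po}.

\subsection{Lemma.}\label{descent}
Let $\E'$ be an exact substructure and $q$ an admissible epic of $\E'$. If $fq\in\Phi(\E')$, then $f\in\Phi(\E')$.

\begin{proof}
Given $\bE$, let $r$ and $r'$ be the admissible epics of $\bE f$ and $\bE fq$. Then $qr'$ is an admissible epic of $\E'$ which factors through $r$. Apply \ref{exact}a) to $\E'$.
\end{proof}

\subsection{Lemma.}\label{set}
Suppose that $\E$ is closed under direct limits. For each $X$ there is a set of sequences $\bE_t\in\Ext(X,K_t)$ such that every sequence of $\E$ ending with $X$ is a pushout of one of them.

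\begin{proof}
Fix a set $\mathcal S$ of objects of which every object is a direct limit. Let $p\colon Y\to X$ be an admissible epic, with $Y=\varinjlim Y_i$ and $Y_i\in\mathcal S$. The morphism $\bigoplus_jY_j\to Y$ is the direct limit of the split epics $\bigoplus_{j\leq i}Y_j\to Y_i$, so it is an admissible epic.

Let $T$ be the set of morphisms $S\to X$, with $S\in\mathcal S$, that factor through $p$. Let $p_T\colon\bigoplus_TS\to X$ be the induced morphism. The admissible epic $\bigoplus_jY_j\to X$ factors through $p_T$, so $p_T$ is an admissible epic. Since $p_T$ factors through $p$, the sequence of $p$ is a pushout of that of $p_T$. There is only a set of possible $T$.
\end{proof}

\subsection{Theorem.}\label{special}
Let $\E'$ be an exact substructure closed under direct limits. The kernel of a $\Phi(\E')$-cover, when it exists, is $\E'$-injective. The following are equivalent:
\begin{itemize}
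\item[i)] $\Phi(\E')$ is special covering.
\item[ii)] There are enough $\E'$-phantom morphisms.
\end{itemize}
If $\A$ has products and $\E$ is closed under direct limits, they are also equivalent to:
\begin{itemize}
\item[iii)] Every product of sequences of $\E$ with $\E'$-injective first terms belongs to $\E$.
\end{itemize}

\begin{proof}
For the first assertion we use the Wakamatsu-type argument of \cite[3.18]{EGO}. Let $\varphi\colon B\to X$ be a cover with kernel $k\colon N\to B$, and let $e\colon N\to E$ be an admissible monic of $\E'$. Form the pushout $vk=k'e$, with $v\colon B\to B'$ and $k'\colon E\to B'$. Define $\varphi'\colon B'\to X$ by $\varphi'v=\varphi$ and $\varphi'k'=0$. By \ref{exact}b) and Lemma \ref{descent}, $\varphi'$ is phantom, so $\varphi'=\varphi b$ for some $b$. Then $bv$ is invertible, and replacing $b$ by $(bv)^{-1}b$ we may assume $bv=1$. As $\varphi bk'=0$, we have $bk'=kr$ for some $r$. Now $kre=bvk=k$, so $re=1$. Hence $N$ is $\E'$-injective.

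i)$\Rightarrow$ii) holds by definition.

ii)$\Rightarrow$i). Covers exist by Corollary \ref{phcover}, and they are admissible epics by \ref{exact}a). The kernel $N$ of a cover is $\E'$-injective, so $1_N\in\Phi(\E')^\perp$. Thus the cover is special.

ii)$\Rightarrow$iii). Given such sequences $E_i\to Y_i\to C_i$, choose a phantom admissible epic $\varphi\colon B\to\prod C_i$. Each component of $\varphi$ is phantom, so it lifts to $Y_i$. Thus $\varphi$ factors through $\prod Y_i\to\prod C_i$. This morphism is therefore an admissible epic, and its kernel is $\prod E_i$.

iii)$\Rightarrow$ii). Given $X$, take the sequences $\bE_t$ of Lemma \ref{set} and $\E'$-injective envelopes $e_t$ of the $K_t$. Let $\varphi$ be the admissible epic of the pullback of $\prod_te_t\bE_t$ along the diagonal $X\to\prod_tX$. Then $e_t\bE_t\varphi=0$ for all $t$. By \eqref{test} and Lemma \ref{set}, $\varphi$ is phantom.
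\end{proof}

In the next theorem $\F$ need not be closed under direct limits. The implications ii)$\Rightarrow$iii)$\Rightarrow$i) follow the arguments of \cite{FGHT}. The new one is i)$\Rightarrow$ii). It intersects a set of precovers, as is done in \cite{FHHZ} under the assumption of exact products.

\subsection{Theorem.}\label{salce}
Suppose that $\E$ is closed under direct limits. For an ideal $\I$, the following are equivalent:
\begin{itemize}
\item[i)] $\I=\Phi(\F)$ for an additive subfunctor $\F$ with enough injective morphisms.
\item[ii)] $\I={}^\perp(\I^\perp)$ and $\I$ is precovering.
\item[iii)] $\I={}^\perp(\I^\perp)$ and $\I^\perp$ is special preenveloping.
\end{itemize}

\begin{proof}
i)$\Rightarrow$ii). The equality was noted in \ref{sub}. Given $X$, take the $\bE_t$ of Lemma \ref{set}, and let $p_t\colon B_t\to X$ be the admissible epic of $e_{K_t}\bE_t$. By \eqref{test}, a morphism $f\colon A\to X$ is phantom if and only if it factors through every $p_t$. The functor
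$$H(A)=\Big\{(f,(b_t))\in\Hom(A,X)\times\prod_t\Hom(A,B_t)\ :\ p_tb_t=f\text{ for all }t\Big\}$$
is a limit of representable functors, so it sends direct limits to inverse limits. The first coordinate of the element given by Proposition \ref{key} is an $\I$-precover of $X$.

ii)$\Rightarrow$iii). By Theorem \ref{inj} for $\E$, every $K$ begins a sequence $\mathbb D\colon K\to E\to C$ with $E$ injective. Let $\varphi$ be an $\I$-precover of $C$, and let $j$ be the admissible monic of $\mathbb D\varphi$. Every $\bE$ beginning with $K$ has the form $\mathbb Dc$. If $i\in\I$ is composable with $c$, then $ci=\varphi a$ for some $a$, and so $j\bE i=(j\mathbb D\varphi)a=0$. Hence $j\in\I^\perp$, and $j$ is a special preenvelope because $\varphi\in\I$.

iii)$\Rightarrow$i). Let $\F$ consist of the sequences all of whose pushouts along morphisms of $\I^\perp$ split. This is an additive subfunctor with $\Phi(\F)={}^\perp(\I^\perp)=\I$. A special $\I^\perp$-preenvelope is $\F$-injective, and its sequence lies in $\F$.
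\end{proof}

If there are enough projective morphisms, one sequence $\bE_t$ suffices for each $X$, and $p_t$ is a special precover. In general, the word ``special'' cannot be added to ii), even when all precovers are admissible epics.

\subsection{Theorem.}\label{counter}
Let $p$ be a prime and $\A$ the Grothendieck category of abelian $p$-groups, with all short exact sequences. For $A\in\A$ and $n\geq1$, put $A_n=p^nA\cap A[p^n]$. Let $\F$ consist of the sequences $0\to K\to Y\to C\to0$ such that, for all $n$, every element of $C_n$ lifts to $Y[p^n]$. Then:
\begin{itemize}
\item[a)] $\F$ is an additive subfunctor closed under direct limits, with enough injective morphisms.
\item[b)] Every object has a surjective $\Phi(\F)$-cover, and $\Phi(\F)^\perp$ is special preenveloping.
\item[c)] The Pr\"ufer group $\Z(p^\infty)$ has no special $\Phi(\F)$-precover.
\end{itemize}

\begin{proof}
a) Let $\bE\colon 0\to K\to Y\to X\to0$ be exact and let $f\colon A\to X$. The description of the pullback as a subgroup of $Y\oplus A$ gives
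\begin{equation}\label{lift}
\bE f\in\F\iff\text{for all $n$, every element of $f(A_n)$ lifts to $Y[p^n]$.}
\end{equation}
So $\F$ is closed under pullbacks. It clearly contains the split sequences and is closed under finite sums and pushouts. It is closed under direct limits because the functor $A\mapsto A_n=p^n(A[p^{2n}])$ preserves them. Now apply Theorem \ref{inj}.

b) We claim that $f\colon A\to X$ is phantom if and only if $f(A_n)=0$ for all $n$. The condition is sufficient by \eqref{lift}. For the converse, let $p^{k(x)}$ be the order of $x\in X$, and fix $n$. The surjection $Y=\bigoplus_{x\in X}\Z/p^{k(x)+n}\to X$ that sends the generator indexed by $x$ to $x$ kills $Y[p^n]$. So \eqref{lift} gives $f(A_n)=0$.

For $A=\Z/p^{2m}$ we have $A_n=p^{\max(n,2m-n)}A\subseteq p^mA$. Hence the projection $i_m\colon\Z/p^{2m}\to\Z/p^m$ is phantom, and so is the surjection $\bigoplus_{x\in X}\Z/p^{2k(x)}\to X$. Corollary \ref{phcover} and Theorem \ref{salce} now give b).

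c) Under the natural isomorphisms $\Ext(\Z/p^m,K)\cong K/p^mK$, the map $\Ext(i_n,K)$ is multiplication by $p^n$ from $K/p^nK$ to $K/p^{2n}K$. Therefore every $g\colon K\to N$ in $\Phi(\F)^\perp$ satisfies
\begin{equation}\label{height}
p^ng(K)\subseteq p^{2n}N\qquad\text{for all }n\geq1.
\end{equation}
Suppose that $\varphi\colon B\to X=\Z(p^\infty)$ is a special precover, with kernel $N$. Then there are an epimorphism $q\colon Y\to X$ with kernel $K$, and a map $g'\colon Y\to B$ with $\varphi g'=q$, whose restriction $g\colon K\to N$ lies in $\Phi(\F)^\perp$.

Pick $y\in Y$ with $q(y)\neq0$, and $n\geq1$ with $p^ny=0$. Since $X$ is divisible, $p^nz=y+c$ for some $z\in Y$ and $c\in K$. Then $p^{2n}z=p^nc$, so \eqref{height} gives $p^{2n}g'(z)=p^{2n}d$ for some $d\in N$. The element $p^n(g'(z)-d)$ belongs to $B_n$, and $\varphi$ maps it to $q(y)\neq0$. Thus $\varphi$ is not phantom, a contradiction.
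\end{proof}

It follows that both \cite[Theorem 17]{FGHT} and the ideal Salce Lemma \cite[Theorem 18]{FGHT} become false if enough projective morphisms are replaced by enough phantom morphisms. It also follows that Theorem \ref{special} does not extend to additive subfunctors.

Our last example concerns the hypothesis of Corollary \ref{phcover}. It adapts a well-known counting argument; compare \cite{BS}.

\subsection{Example.}\label{aleph}
In the category of abelian groups, let $\E_{\aleph_1}$ consist of the short exact sequences that remain exact under $\Hom(S,-)$ for all countable $S$. This exact substructure is closed under coproducts and $\aleph_1$-directed colimits. We show that $\Q$ has no $\Phi(\E_{\aleph_1})$-precover.

Suppose that $\varphi\colon B\to\Q$ is one. Choose a strong limit cardinal $\kappa>|B|$ of countable cofinality, so that $\kappa^{\aleph_0}=2^\kappa$. Put $G=\Z^{(\kappa)}$, $L=G^{\mathbb N}$ and $D=G^{(\mathbb N)}$. Countable subgroups of $L$ are free, by the Baer--Specker theorem. So every map $L\to\Q$ is phantom and lifts to $B$.

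The group $L/D$ is torsion-free. Its divisible part $V$ contains the classes of all sequences $(n!\,x_n)_n$, so it has rank $2^\kappa$. Hence there are $2^{2^\kappa}$ maps $L/D\to\Q$ with distinct restrictions to $V$. Lift each of them to a map $L\to B$. There are at most $2^\kappa$ maps $D\to B$, so two of these lifts agree on $D$. Their difference induces $d\colon L/D\to B$ with $\varphi d|_V\neq0$. So $\varphi$ splits and $1_\Q$ is phantom. A free presentation of the countable group $\Q$ then lies in $\E_{\aleph_1}$ and splits, which is absurd.

\section{Stalkwise phantom covers in $\Qco(X)$}

We now determine, for quasi-compact and quasi-separated schemes, when the condition of enough phantom morphisms holds for stalkwise purity.

\subsection{}\label{st}
For a scheme $X$, the category $\Qco(X)$ is Grothendieck. The short exact sequences that are pure on every stalk form an exact substructure $\E_{st}$ closed under direct limits. A morphism is \emph{locally phantom} if it induces a phantom morphism of modules, in the sense of the pure exact structure, on every affine open set. Morphisms with flat domain are locally phantom, and locally phantom morphisms are $\E_{st}$-phantom \cite[4.8]{EGO}. The converse of the last statement is proved in \cite[4.9]{EGO} for \emph{semi-separated} schemes, those in which the intersection of any two affine open sets is affine.

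The next proof starts, like that of \cite{SS}, from functions defining a non-affine intersection. Since $\E_{st}$-phantomness is tested only on global epimorphisms, we must also construct a suitable one.

\subsection{Theorem.}\label{noepi}
Let $X$ be a quasi-separated scheme that is not semi-separated. Then there is a quasi-coherent ideal $\mathscr P\subseteq\cO_X$ which is not the codomain of any $\E_{st}$-phantom epimorphism.

\begin{proof}
Choose affine open sets $U=\Spec A$ and $V$ such that $W=U\cap V$ is not affine. Since $W$ is quasi-compact, $W=D(f_1)\cup\dots\cup D(f_n)$ with $f_i\in A$. Let $B=\cO_X(W)$, and let $I\subseteq B$ be the ideal generated by the $f_i$. It is proper, for otherwise $W$ would be affine \cite[Exercise II.2.17]{Ha}.

Let $\mathfrak q$ be a prime of $B$ minimal over $I$, and let $R=B_{\mathfrak q}$, with maximal ideal $\mathfrak n$. A section of $\cO_X$ over $W$ that is killed by all the $f_i$ is zero. So $I$ is finitely generated and faithful, and hence
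\begin{equation}\label{nonzero}
IR\neq0 .
\end{equation}
Let $x\in U$ be the contraction of $\mathfrak q$ to $A$. The homomorphism $\cO_{X,x}\to R$ is local. As $x\notin W$, the closure $Z$ of $x$ in $X$ does not meet $V$. Let $\mathscr P$ be the ideal of $Z$ with its reduced structure. Then $\mathscr P|_V=\cO_V$, and $\mathscr P_x$ is the maximal ideal $\mathfrak m_x$. Suppose that $\varphi\colon\mathscr G\to\mathscr P$ is an $\E_{st}$-phantom epimorphism.

\emph{Step 1: sections of $\mathscr G$.} Since $V$ is affine, there is $s\in\mathscr G(V)$ with $\varphi(s)=1$. Clearing denominators on the sets $D(f_i)$ and $D(f_if_j)$, we find $k\geq1$ and $g_i\in\mathscr G(U)$ with $g_i|_W=f_i^ks|_W$ and $f_j^kg_i=f_i^kg_j$. We replace each $f_i$ by $f_i^k$, which affects neither $W$, $\mathfrak q$ nor \eqref{nonzero}. Then
\begin{equation}\label{relations}
f_jg_i=f_ig_j,\qquad\varphi(g_i)|_W=f_i|_W .
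\end{equation}

\emph{Step 2: an epimorphism onto $\mathscr P$.} As $X$ is quasi-separated, direct images along morphisms from affine schemes to $X$ preserve quasi-coherence.

The scheme $\Spec(R/I^2R)$ has one point, and its natural morphism $h$ to $X$ sends this point to $x$. Let $\mathscr Q$ be the kernel of $\cO_X\to h_*\cO$. Then $\mathscr Q\subseteq\mathscr P$, both ideals equal $\cO_X$ outside $Z$, and the image of $\mathscr Q_x$ in $R$ lies in $I^2R$.

Let $\iota\colon\Spec\cO_{X,x}\to X$ be the canonical morphism. Every neighbourhood of a point of $Z$ contains the image of $\iota$. So for an $\cO_{X,x}$-module $M$, the stalk of $\iota_*\widetilde M$ at each point of $Z$ is $M$. Choose a surjection $L\to\mathfrak m_x$ with $L$ free over $\cO_{X,x}$. Let $\rho\colon\mathscr H\to\mathscr P$ be the pullback of $\iota_*\widetilde L\to\iota_*\widetilde{\mathfrak m_x}$ along the unit $\mathscr P\to\iota_*\widetilde{\mathfrak m_x}$. Then $\rho$ is surjective on the stalks at points of $Z$, and $\rho_x$ is $L\to\mathfrak m_x$. Consequently $\pi\colon\mathscr H\oplus\mathscr Q\to\mathscr P$ is an epimorphism.

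\emph{Step 3: purity at $x$.} The pullback of $\pi$ along $\varphi$ is a pure epimorphism at $x$. Consider the finitely presented $\cO_{X,x}$-module with generators $e_1,\dots,e_n$ and relations $f_je_i=f_ie_j$. By \eqref{relations}, it maps to $\mathscr G_x$ by $e_i\mapsto g_i$. Lifting this map, we obtain $l_i\in L$ and $q_i\in\mathscr Q_x$ with
$$f_jl_i=f_il_j,\qquad\varphi(g_i)=\rho(l_i)+q_i .$$
Fix a basis element of $L$, and let $a_i$ be the corresponding coordinate of $l_i$. For some $u\in A$ invertible at $x$, the $ua_i$ come from elements $a_i'\in A$ satisfying $f_ja_i'=f_ia_j'$. The fractions $a_i'/f_i$ glue to a section $b\in B$ with $a_i'=f_ib$ in $B$. Hence the image of $a_i$ in $R$ lies in $IR$.

Since $\rho$ maps the basis of $L$ into $\mathfrak m_x$, the image of $\rho(l_i)$ in $R$ lies in $\mathfrak nIR$. So does the image of $q_i$, because $I^2R\subseteq\mathfrak nIR$. By \eqref{relations}, $f_i\in\mathfrak nIR$ for every $i$. Nakayama's Lemma gives $IR=0$, contradicting \eqref{nonzero}.
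\end{proof}

\subsection{Corollary.}\label{schemes}
For a quasi-compact and quasi-separated scheme $X$, the following are equivalent:
\begin{itemize}
\item[i)] $X$ is semi-separated.
\item[ii)] $\Qco(X)$ has a flat generator.
\item[iii)] Every quasi-coherent sheaf is the codomain of a locally phantom epimorphism.
\item[iv)] $\Phi(\E_{st})$ is a special covering ideal.
\item[v)] Every product in $\Qco(X)$ of short exact sequences with $\E_{st}$-injective first terms is exact.
\end{itemize}

\begin{proof}
The equivalence of i) and ii) is part of the main theorem of \cite{SS}; we use only i)$\Rightarrow$ii). The implications ii)$\Rightarrow$iii)$\Rightarrow$iv)$\Leftrightarrow$v) follow from \ref{st} and Theorem \ref{special}. Theorem \ref{noepi} gives iv)$\Rightarrow$i).
\end{proof}

\end{document}
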